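\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An integrable unfolding]{An integrable unfolding of the unramified irregular singular generalized isomonodromic deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 34M56, 34M40, 53D30}

\maketitle

\begin{abstract}
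We consider a family of moduli spaces of connections on curves in which poles collide to form generic unramified irregular singular points. Inaba extended the generalized isomonodromic deformation to a splitting of the tangent bundle near a general point of the irregular singular locus. We construct an extension which is integrable and symplectic. It exists for an arbitrary unfolding of the polar divisor, on a neighborhood of the whole irregular singular locus over any simply connected space of times. It preserves the monodromy away from the colliding poles, and its leaves contain the solutions of the Schlesinger equation and of the Jimbo--Miwa--Ueno equations of all partial confluences. In genus at least two, we also show that an extension can neither be defined on a whole regular singular fiber nor preserve the unfolded Stokes matrices together with the connection matrices.
\end{abstract}

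\section*{Introduction}

An irregular singular point appears when simple poles collide and their exponents tend to infinity at a suitable rate. The isomonodromic deformations on the two sides of this confluence are the Schlesinger equation and the Jimbo--Miwa--Ueno equation \cite{JMU}. They have different numbers of independent variables: $m$ simple poles carry $m$ of them, while a generic pole of order $m$ in rank $r$ carries $1+r(m-1)$. The purpose of this paper is to place both equations, and those of all intermediate confluences, inside a single holomorphic integrable system.

Confluence has been approached from several sides. Hurtubise, Lambert and Rousseau \cite{HLR,HR} attach unfolded Stokes matrices to an unfolded equation, over sectorial domains of the parameter space. Klime\v{s} \cite{Kl} treats general confluences for $\mathfrak{sl}_2$ and proves, under a genericity condition, that the confluent wild monodromy is constant in confluent isomonodromic families. Gaiur, Mazzocco and Rubtsov \cite{GMR} obtain by confluence the flows on $\mathbb{P}^1$ attached to changes of local coordinates, which exhaust the Jimbo--Miwa--Ueno flows only in rank two. Hiroe \cite{Hi} deforms moduli spaces of unramified connections on $\mathbb{P}^1$ to Fuchsian ones, and Hiroe and Yamakawa \cite{HY} construct Poisson birational maps from wild to tame character varieties. Our starting point is the paper \cite{In} of Inaba, whose setting we now recall.

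Fix $r\geq 2$ and $m_1,\dots,m_n\geq 1$. Let $\cT$ be a complex manifold carrying a family $\mathcal{C}$ of smooth projective curves and disjoint divisors $\cD^{(1)},\dots,\cD^{(n)}$. Each $\cD^{(i)}$ is a sum of $m_i$ sections, which may meet. We are also given local exponents
\[
 \omega^{(i)}_1,\dots,\omega^{(i)}_r\in
 H^0\big(\Omega^1_{\mathcal{C}/\cT}(\cD^{(i)})|_{\cD^{(i)}}\big)
\]
which are mutually distinct at every point. The sum $\lambda^{(i)}_k$ of the residues of $\omega^{(i)}_k$ is assumed to be constant, with $\sum_{i,k}\lambda^{(i)}_k\in\mathbb{Z}$. We assume that these data are locally pulled back from an algebraic family as in \cite[\S2.2]{In}. Let
\[
 \pi\colon M\longrightarrow\cT
\]
be the moduli space of stable connections whose restriction to $\cD^{(i)}$ is diagonalizable with the eigenvalues $\omega^{(i)}_k$. By \cite[Theorem 2.11]{In}, it is smooth over $\cT$ and has a relative symplectic form. Let $\cT_0\subset\cT$ be a closed submanifold over which every $\cD^{(i)}$ is $m_i$ times a section, and put $M_0=\pi^{-1}(\cT_0)$. The generalized isomonodromic deformation is a splitting $\Psi_0\colon\pi^*T_{\cT_0}\to T_{M_0}$ of $d\pi$ \cite{JMU,IS}. Near $\cT_0$, the divisor $\cD^{(i)}$ lies in a small disk. By the \emph{exterior monodromy} of a connection we mean its local system on the complement of these disks.

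The main theorem of \cite{In} concerns the family $\cD^{(i)}=\{z^{m_i}=\epsilon^{m_i}\}$, with $\cT_0=\{\epsilon=0\}$. Take a point $x\in M_0$ whose monodromy around each pole has distinct eigenvalues and whose restriction to each disk has only scalar endomorphisms. The theorem gives, near $x$ and in the directions tangent to the level sets of $\epsilon$, a holomorphic splitting which extends $\Psi_0$ and preserves the exterior monodromy. That splitting is not expected in \cite{In} to be integrable, and it is not related there to the Schlesinger equation.

Call a family of connections over a disk with coordinate $h$ \emph{isomonodromic} if the multiplicities of its poles are constant and if, locally in $h$, it extends to an integrable connection with the same poles, whose matrix near a pole $w=0$ of order $e$ is
\[
 A\,\frac{dw}{w^{e}}+B\,\frac{dh}{w^{e-1}}\qquad(A,B\ \text{holomorphic}).
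\]
These families are the solutions of the Schlesinger equation when all poles are simple, and of the Jimbo--Miwa--Ueno equation otherwise. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $\cT_0$ is connected and simply connected. Then there are an open neighborhood $U$ of $M_0$ in $M$ and a holomorphic splitting $\Psi\colon\pi^*T_{\cT}|_U\to T_U$ of $d\pi$ with the following properties.
\begin{itemize}
\item[(1)] The subbundle $\im\Psi$ is integrable, and parallel transport along its leaves preserves the symplectic form of the fibers.
\item[(2)] The exterior monodromy is constant on the leaves.
\item[(3)] Every isomonodromic family contained in $U$ lies in a leaf. In particular, $\Psi$ restricts to $\Psi_0$ over $\cT_0$.
\end{itemize}
\end{theorem}

No condition is imposed on the points of $M_0$, on the $\lambda^{(i)}_k$, or on the way in which the poles separate. For an arbitrary connected $\cT_0$, the theorem applies to the universal covering of a tubular neighborhood of $\cT_0$, so that $U$ contains entire leaves of $\Psi_0$. By (3), the local first integrals of $\Psi_0$ extend to holomorphic functions on $M$ which are first integrals of the isomonodromy equations of all strata at once.

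The idea of the proof is to extend the Stokes data of an irregular singular point holomorphically to the unfolded connections on a disk. The framed connections on a disk form a family of quasi-Hamiltonian spaces in the sense of \cite{AMM,Bo2}, whose irregular singular part is Stein. This yields an extension preserving the monodromy and the two-form. The main difficulty is (3), because the number of isomonodromic directions jumps from one stratum to the next. We correct the extension stratum by stratum. Each correction has poles along the deeper strata, and we absorb them by solving the problem there to a high order in advance. The problem has a meaning to high order thanks to an infinitesimal version of the Schlesinger transformations of \cite{JM}.

One would like to define $\Psi$ on all of $M$, and to make it preserve the unfolded Stokes data of \cite{HLR,HR}. Both wishes are discussed in \cite{In}. The next theorem shows that they cannot be met, even if integrability is given up. Take the family of \cite[\S5.1]{In}, with genus at least $2$ and $m_1\geq2$. For distinct constants $b_1,\dots,b_r$, let $v$ be the vector field on $\cT$ which moves $\omega^{(1)}_k$ in the direction $b_k\,dz/(z^{m_1}-\epsilon^{m_1})$ and fixes all other data.

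\begin{theorem}\label{thm:limit}
\begin{itemize}
\item[(1)] Every fiber of $\pi$ with $\epsilon\neq0$ contains a point at which no lift of $v$ preserves the exterior monodromy to first order.
\item[(2)] Every fiber with $\epsilon=0$ contains a point $x$ with the following property. Let $\tilde v$ be a holomorphic lift of $v$ near $x$ preserving the exterior monodromy. Then there is no open subset of $\{\epsilon\neq0\}$, having $x$ in its closure, on which $\tilde v$ preserves the pair formed by the exterior local system and an eigenline of the monodromy around a point of $\cD^{(1)}$.
\end{itemize}
\end{theorem}

Our construction of $\Psi$ involves choices, although they can be kept out of any prescribed finite jet along $M_0$ (Remark \ref{rem:jet}). We do not know whether $\Psi$ can be made single valued when $\cT_0$ is not simply connected.

The paper is organized as follows. Section \ref{sec:forms} contains two algebraic lemmas on colliding poles. In Section \ref{sec:disk} we introduce the moduli space of framed connections on a disk, its two-form and the infinitesimal Schlesinger transformations. In Section \ref{sec:local} we extend the Stokes data. In Section \ref{sec:global} we glue these extensions to the exterior monodromy and obtain Theorem \ref{thm:main}. Section \ref{sec:limit} proves Theorem \ref{thm:limit} and relates it to \cite{HLR,HR}.

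\section{An observation on exact rational forms with colliding poles}\label{sec:forms}

Fix $m\geq2$, and put
\[
 \sP=\Big\{p\in\C^m \,\Big|\, \sum_jp_j=0\Big\},\qquad P(z)=\prod_{j=1}^m(z-p_j).
\]
For a partition $\sigma$ of $\{1,\dots,m\}$ into $|\sigma|$ blocks, write $i\sim j$ if $i,j$ lie in the same block, and set
\[
 I_\sigma=(p_i-p_j\mid i\sim j)\subset\C[\sP],\qquad
 \Delta_\sigma=\prod_{i<j,\ i\not\sim j}(p_i-p_j),\qquad d_\sigma=m-|\sigma|.
\]
Let $Z^N_\sigma\subset\sP$ be the subspace defined by $I_\sigma^N$. We write $\Res$ for the coefficient of $dz/z$ in the expansion of a rational form at infinity, that is, for the sum of its finite residues. For a $\C[\sP]$-algebra $A$, put
\[
 W(A)=\{\phi\in A[z,1/P]\mid \phi(\infty)=0,\ P\,d\phi/dz\in A[z]\}.
\]

\begin{lemma}\label{lem:basis}
Assume that $I_\sigma A$ is nilpotent and that $\Delta_\sigma$ is invertible in $A$. Then $W(A)$ has a unique basis $\phi_1,\dots,\phi_{d_\sigma}$ such that $\Res z^jd\phi_a=\delta_{ja}$ for $1\leq j\leq d_\sigma$. This basis is compatible with base change. Modulo $I_\sigma$, the element $\phi_a$ comes from an element of $W(\C[\sP]/I_\sigma)$ whose value at $p=0$ is $-z^{-a}/a$.
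\end{lemma}

\begin{proof}
For each block $B$, put $P_B=\prod_{j\in B}(z-p_j)$ and choose one of its roots $q_B$. The $P_B$ are pairwise comaximal, and $P_B-(z-q_B)^{|B|}$ is nilpotent. By partial fractions, differentiation therefore identifies $W(A)$ with $\bigoplus_B\{h/P_B\mid\deg h\leq|B|-2\}$. This module is free of rank $d_\sigma$ and commutes with base change.

Over $\C[\sP]/I_\sigma$, put $Q=\prod_B(z-q_B)^{|B|-1}$. The functions $z^{d_\sigma-a}/Q$, $1\leq a\leq d_\sigma$, belong to $W$ and are of the form $z^{-a}+O(z^{-a-1})$. Their moments $\Res z^jd(\,\cdot\,)$, $1\leq j\leq d_\sigma$, form a triangular matrix with diagonal entries $-a$. Thus the map $W(A)\to A^{d_\sigma}$ given by the moments is bijective modulo $I_\sigma$, hence bijective, and all assertions follow.
\end{proof}

\begin{lemma}\label{lem:divide}
Given $\sigma$ with $|\sigma|\geq2$ and $N,e\geq1$, there is $N'\geq N$ with the following property. Let $V$ be a complex manifold and $\beta$ a local holomorphic function on $V\times Z^N_\sigma$. Suppose that, for every $\sigma'$ obtained by merging two blocks of $\sigma$, the restriction of $\beta$ to $V\times(Z^N_\sigma\cap Z^{N'}_{\sigma'})$ is annihilated by a power of $\Delta_{\sigma'}$. Then $\beta$ is divisible by $\Delta_\sigma^e$.
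\end{lemma}

\begin{proof}
The space $V\times Z^N_\sigma$ is Cohen--Macaulay, and $\Delta_\sigma$ is not a zero divisor on it. So the subspace $\Delta_\sigma^e=0$ has no embedded components. Its components are the $V\times Z^1_{\sigma'}$, and it suffices to show that $\beta$ vanishes on it near a general point of each of them. In $\C[\sP][1/\Delta_{\sigma'}]$, the ideal $(I_\sigma^N,\Delta_\sigma^e)$ has radical $I_{\sigma'}$. Take $N'$ so large that it contains $I_{\sigma'}^{N'}$ for all $\sigma'$.
\end{proof}

\section{The moduli space of framed connections on a disk}\label{sec:disk}

\subsection{Construction of the moduli space}\label{ss:construct}

Let $G=GL_r(\C)$, with Lie algebra $\fg$. Let $\ft$ be the space of diagonal matrices, and $\ft'\subset\ft$ the subspace where the first two entries are equal. The superscripts $\mathrm d$ and $\mathrm o$ denote the diagonal and off-diagonal parts of a matrix.

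Fix $\lambda\in\ft$. For $p\in\sP$ and $y=(y_1,\dots,y_{m-1})\in\ft^{m-1}$, there is a unique form $\omega=\nu(z)\,dz/P$, with $\nu\in\ft[z]$ of degree less than $m$, such that
\[
 \Res\omega=\lambda,\qquad \Res z^j\omega=y_j\quad(1\leq j\leq m-1).
\]
At $p=0$ we have $\nu(0)=y_{m-1}$. Let $S_0$ be the universal covering of the set of those $y$ for which $y_{m-1}$ has distinct entries and
\begin{equation}\label{eq:normal}
 (y_j)_{11}-(y_j)_{22}=\delta_{j,m-1}\qquad(1\leq j\leq m-1).
\end{equation}
It is the product of $(\ft')^{m-2}$ and a covering of a complement of hyperplanes, so it is Stein. Let $S$ be a neighborhood of $S_0=\{0\}\times S_0$ in $\sP\times S_0$ on which $|p_j|<1/2$ and each $\nu(p_j)$ has distinct entries. We write $\omega_s$ for the form attached to $s=(p,y)\in S$.

\begin{definition}
A \emph{framed connection} over $s$ is a rank $r$ holomorphic bundle on $\C$ with a basis $f$ of its fiber at $z=1$, and with a connection $\nabla$ having poles only at the $p_j$. We require that, in some frame near the closed unit disk,
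\[
 \nabla=d+a,\qquad a=\omega_s+R\,dz,\qquad R\ \text{holomorphic}.
\]
Such a frame is called \emph{adapted}. In a family, adapted frames are required to exist locally on the base.
\end{definition}

A connection on a disk containing the $p_j$ extends uniquely to $\C$ without new poles. So the radius of the disk plays no role.

\begin{lemma}\label{lem:moduli}
Framed connections have a fine moduli space $X$, which is a complex manifold smooth over $S$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach space of matrices continuous on $|z|\leq2$ and holomorphic inside. Let $\mathcal H$ be the Banach Lie group of invertible $g\in\mathcal A$ with $dg/dz\in\mathcal A$ and $g(1)=1$. It acts by gauge transformations on the pairs $(p,A)$, with $|p_j|<1/2$ and $A\in\mathcal A$, which represent the connections $d+A\,dz/P$. The orbits are the isomorphism classes of these connections with a basis at $1$.

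The action is free, since a horizontal automorphism is determined by its value at $1$. It is proper. Indeed, if $(p^{(l)},A^{(l)})$ and their transforms by $g_l$ both converge, then $g_l^{\pm1}$ and their derivatives converge on $|z|=2$ by the differential equation, and hence on the disk by the maximum principle. The infinitesimal action $\kappa\mapsto P\,d\kappa/dz+[A,\kappa]$ is injective, and it is Fredholm as a compact perturbation of $P\,d/dz$. Hence there are finite dimensional slices $V$ such that $\mathcal H\times V$ embeds as an open set in the space of pairs. The quotient is thus a Hausdorff, second countable complex manifold. By the same product decomposition it represents families, also over non-reduced bases.

The map sending $(p,A)$ to $p$ and the characteristic polynomial of $A$ modulo $P$ is a submersion where all $A(p_j)$ have distinct eigenvalues. Let $X$ be its pullback to $S$. On $X$, the matrix $A$ is locally conjugate to $\nu$ modulo $P$. Lifting the conjugating matrix to the disk gives an adapted frame.
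\end{proof}

Let $X_0\subset X$ be the locus $p=0$, and let $X_Z$ be the part of $X$ over a subspace $Z\subset\sP$. The group $G$ acts on $X$ by $f\mapsto f\gamma$. From now on, objects on $X$ are considered as germs along $X_0$. As $G$ is connected and preserves $X_0$, a germ is equivariant under $\fg$ if and only if it is equivariant under $G$, in the sense that the corresponding identity holds near $G\times X_0$.

\subsection{A two-form on the moduli space}\label{ss:form}

Consider a family of framed connections over a manifold, written in an adapted frame. We denote by $\delta$ the exterior derivative in the parameters, and we treat $dz$ as commuting with forms in the parameters. Let $Y$ be the solution of $dY+aY=0$ along $z=e^{\sqrt{-1}\vartheta}$, $0\leq\vartheta\leq2\pi$, with initial value $f$. Its final value is $f\mu$, and this defines the monodromy map $\mu\colon X\to G$. Put $u=Y^{-1}\delta Y$ and $\eta=\delta\mu\,\mu^{-1}$. If $u_0,u_{2\pi}$ are the values of $u$ at the end points, then
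\begin{equation}\label{eq:u}
 du=-Y^{-1}(\delta a)Y,\qquad u_{2\pi}=\mu^{-1}(u_0+\eta)\mu,\qquad
 \delta u=-u\wedge u,\qquad\delta\eta=\eta\wedge\eta.
\end{equation}
Following \cite{AMM,Bo2} up to normalization, we define a two-form on the parameter space by
\[
 \varpi=\int_0^{2\pi}\Tr(u\wedge du)+\Tr(u_0\wedge\eta).
\]

\begin{lemma}\label{lem:form}
\begin{itemize}
\item[(1)] We have $\delta\varpi=\frac13\Tr\eta^3$.
\item[(2)] If a vector field $\zeta_X$ fixes $a$ and moves $f$ by $f\zeta$, where $\zeta\in\fg$, then $\iota_{\zeta_X}\varpi=\Tr((\zeta+\mu\zeta\mu^{-1})\eta)$.
\item[(3)] Replace $Y$ by $gY$, where $g$ is single valued near the circle, and put $\kappa=g^{-1}\delta g$. Then $\varpi$ changes by
\[
 \oint\Tr(\kappa\wedge\nabla\kappa-2\kappa\wedge\delta a)
 =\oint\Tr(\kappa\wedge d\kappa)+2\,\delta\oint\Tr(a\kappa).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\delta\Tr(u\wedge du)=\frac13\,d\Tr u^3$. By \eqref{eq:u}, its integral is $\Tr(u_0^2\eta+u_0\eta^2)+\frac13\Tr\eta^3$, while $\delta\Tr(u_0\eta)=-\Tr(u_0^2\eta+u_0\eta^2)$. This gives (1).

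For (2), we have $u(\zeta_X)=\zeta$ and $\eta(\zeta_X)=\mu\zeta\mu^{-1}-\zeta$. The contraction is thus $\Tr(\zeta(u_{2\pi}-u_0)+\zeta\eta-u_0(\mu\zeta\mu^{-1}-\zeta))$, and we apply \eqref{eq:u}.

In (3), $u$ is replaced by $u+b$, where $b=Y^{-1}\kappa Y$ satisfies $db=Y^{-1}(\nabla\kappa)Y$ and $b_{2\pi}=\mu^{-1}b_0\mu$. Integration by parts gives $\int\Tr(u\wedge db)=\int\Tr(b\wedge du)-\Tr(b_0\wedge\eta)$. So the change is $\int\Tr(b\wedge db+2b\wedge du)$, which is the first expression. The second follows from $\delta\kappa=-\kappa\wedge\kappa$.
\end{proof}

Two adapted frames differ by a holomorphic $g$ which commutes with $\nu$ modulo $P$. Hence $g^{\mathrm o}\equiv0$ and $\kappa^{\mathrm d}\equiv\delta\log g^{\mathrm d}$ modulo $P$, and $\varpi$ changes by
\begin{equation}\label{eq:change}
 4\pi\sqrt{-1}\;\delta\sum\operatorname{res}\Tr(\omega\,\delta\log g^{\mathrm d}),
\end{equation}
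the sum being over the poles of $\omega$. This vanishes on each fiber $X_s$ of $X\to S$, since $\omega$ is fixed there. So $\varpi$ defines a $G$-invariant relative two-form on $X$ over $S$. We say that a map or a vector field \emph{preserves the structure} if it commutes with $\fg$ and preserves $\mu$ and this relative form.

\begin{lemma}\label{lem:nondeg}
On each fiber $X_s$ we have $\ker\varpi\cap\ker\eta=0$.
\end{lemma}

\begin{proof}
Let $v$ lie in both kernels. Since $\delta_v\mu=0$, the matrix $\kappa=\delta_vY\,Y^{-1}$ is single valued and holomorphic near the circle, and $\nabla\kappa=-\delta_va$. Integration by parts and \eqref{eq:u} give $\varpi(v,w)=-2\oint\Tr(\kappa\,\delta_wa)$. As $\delta_wa$ may be any polynomial one-form, $\kappa$ extends holomorphically to the disk. Then $v$ is an infinitesimal gauge transformation, so it is zero on $X$.
\end{proof}

\subsection{Infinitesimal Schlesinger transformations and the Stokes data}

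We say that an adapted frame has \emph{level} $L$ if $R^{\mathrm o}$ is divisible by $P^L$.

\begin{lemma}\label{lem:level}
For every $L$, frames of level $L$ exist locally near $X_0$. Two of them, for any family near $X_0$, differ by a matrix $g$ such that $g^{\mathrm o}$ is divisible by $P^{L+1}$.
\end{lemma}

\begin{proof}
At $p=0$ the derivative $dP/dz$ is nilpotent modulo $P$. Hence, near $X_0$, the operators $T_j=j\,dP/dz+\operatorname{ad}\nu$, $1\leq j\leq L$, are invertible on off-diagonal matrices modulo $P$. Starting from a frame of level $j-1$, the change of frame $\exp(P^jH)$, with $H$ off-diagonal, adds $P^{j-1}T_jH$ to $R^{\mathrm o}$ modulo $P^j$. This gives the existence. If $g$ relates two frames of level $L$ and $g^{\mathrm o}=P^jH$ with $1\leq j\leq L$, then the off-diagonal part of the gauge equation gives $T_jH\equiv0$ modulo $P$. So $P$ divides $H$, and we conclude by induction.
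\end{proof}

\begin{lemma}\label{lem:tau}
Let $Z$ be a complex space, and let $s,s'\colon Z\to S$ agree on $Z_{\mathrm{red}}$. Suppose that $\omega_{s'}-\omega_s=d\phi$, where $\phi\in\ft\otimes\cO_Z[z,1/P]$ is nilpotent and vanishes at infinity. Near the points over $S_0$, there is a canonical isomorphism $\tau_{s',s}\colon s^*X\to s'^*X$ preserving the structure. These isomorphisms commute with base change and satisfy $\tau_{s'',s'}\tau_{s',s}=\tau_{s'',s}$.
\end{lemma}

\begin{proof}
The matrices $e^{\pm\phi}$ have poles of finite order. In a frame of sufficiently large level, define $\tau_{s',s}$ by
\[
 \omega_s+R\,dz\ \longmapsto\ \omega_{s'}+e^{-\phi}Re^{\phi}\,dz,\qquad
 f\longmapsto e^{-\phi(1)}f.
\]
The matrix $e^{-\phi}Re^{\phi}$ is holomorphic, and the new frame again has large level. If $g$ relates two frames of large level, then $e^{-\phi}g^{\pm1}e^{\phi}$ is holomorphic by Lemma \ref{lem:level}. So the map is independent of the frame. The solution $Y$ is replaced by $e^{-\phi}Y$, where $\phi$ is constant on the fibers over $Z$. Therefore $\mu$ and the relative form $u$ are unchanged. The remaining assertions are clear from the formula.
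\end{proof}

Let $Z\subset\sP$ be defined by an ideal $J$, and let $\phi\in\ft'\otimes W(\C[\sP]/J)$. Put $w_\phi=(\Res z^jd\phi)_{1\leq j\leq m-1}$. We regard it as a translation vector field on $S_0$ with coefficients depending on $p\in Z$. Apply Lemma \ref{lem:tau} to $s=(p,y)$ and $s'=(p,y+hw_\phi)$, where $h^2=0$. We obtain a vector field $\xi_\phi$ on $X_Z$ which lifts $w_\phi$ and preserves the structure. In a frame of large level it is given by
\begin{equation}\label{eq:xi}
 \dot a=\nabla\phi=d\phi+[R,\phi]\,dz,\qquad \dot f=-\phi(1)f.
\end{equation}
It is linear in $\phi$ over $\C[\sP]/J$ and compatible with restriction to subspaces of $Z$. The composition rule over $\C[h_1,h_2]/(h_1^2,h_2^2)$ shows that the $\xi_\phi$ commute with each other.

At $p=0$, the equations \eqref{eq:xi} are those of Jimbo, Miwa and Ueno. We use the following classical result, for which we refer to \cite[Theorem 4.5.1]{BV}, \cite{JMU} and \cite[\S\S3, 7]{Bo1}. Let $U_\pm\subset G$ be the upper and lower unipotent subgroups, and $T$ the diagonal torus.

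\begin{theorem}[Birkhoff, Sibuya, Malgrange, Jimbo--Miwa--Ueno]\label{thm:stokes}
The Stokes matrices, together with the matrix connecting a canonical sectorial solution to $f$, give a bijection from each fiber of $X_0\to S_0$ to
\[
 F=\big(G\times(U_+\times U_-)^{m-1}\big)/T.
\]
Locally over $S_0$, these data depend holomorphically on the connection, and they are constant along the vector fields \eqref{eq:xi}.
\end{theorem}

Since $S_0$ is simply connected, we obtain a map $\St_0\colon X_0\to F$ which identifies $X_0$ with $F\times S_0$, and $\xi_\phi$ with $w_\phi$. The $\xi_\phi$ preserve the structure, so $F$ inherits a $G$-action, a map $\mu$ and a form $\varpi$. The variety $F$ is affine. Consequently $X_0$ is Stein.

\section{Construction of a local unfolded Stokes map}\label{sec:local}

\begin{definition}
An \emph{unfolded Stokes map} is a germ along $X_0$ of a holomorphic map $\St\colon X\to F$ which extends $\St_0$ and preserves the structure.
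\end{definition}

Together with the projection to $S$, such a map identifies the germ of $X$ along $X_0$ with the germ of $F\times S$ along $F\times S_0$.

\subsection{An extension preserving the monodromy and the two-form}

\begin{proposition}\label{prop:exist}
There exists an unfolded Stokes map.
\end{proposition}

\begin{proof}
We first extend the relative form $\varpi$ to a two-form on $X$. Call two adapted frames equivalent if the matrix $g$ relating them has $g^{\mathrm d}$ independent of $z$ modulo $P^2$. In that case $\delta\log g^{\mathrm d}$ is congruent modulo $P$ to a closed form independent of $z$. Since $\Res\omega=\lambda$ is constant, \eqref{eq:change} vanishes. So equivalent frames give the same absolute form $\varpi$.

The map $g\mapsto g^{\mathrm d}$ is multiplicative modulo $P^2$, and $g^{\mathrm d}$ has a logarithm near $z=0$. Thus, along $X_0$, the equivalence classes of adapted frames form a torsor under the free $\cO_X$-module
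\[
 \ft\otimes\big((\cO_X[z]/(P^2))/\cO_X\big).
\]
By Siu's theorem \cite{Siu}, the closed Stein submanifold $X_0$ has a basis of Stein neighborhoods. By Cartan's Theorem B, the torsor has a section near $X_0$. The group $G$ acts on the universal family by changing only $f$, and so it acts affinely on the torsor. Averaging over the unitary group gives an invariant section.

This section defines a $G$-invariant two-form $\Omega$ near $X_0$ which restricts to $\varpi$ on the fibers. By invariance, the pullback of $\Omega$ under the action $G\times X\to X$ can be computed in frames independent of the $G$-variable. Hence Lemma \ref{lem:form} gives
\begin{equation}\label{eq:Omega}
 \delta\Omega=\tfrac13\Tr\eta^3,\qquad
 \iota_{\zeta_X}\Omega=\Tr\big((\zeta+\mu\zeta\mu^{-1})\eta\big)\quad(\zeta\in\fg).
\end{equation}

Let $x\in X_s$ and $V=T_xX_s$. Consider the linear maps
\begin{align*}
 K_1&\colon T_xX\to\fg\oplus V^*,& K_1(w)&=(\eta(w),\iota_w\Omega|_V),\\
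 K_2&\colon\fg\oplus V^*\to\fg^*,& K_2(e,\ell)(\zeta)&=\ell(\zeta_X)+\Tr((\zeta+\mu\zeta\mu^{-1})e).
\end{align*}
We have $K_2K_1=0$ by \eqref{eq:Omega}, and $K_1|_V$ is injective by Lemma \ref{lem:nondeg}. The map $K_2$ is surjective. Indeed, if $\zeta$ is annihilated by its image, then $\mu\zeta\mu^{-1}=-\zeta$ and $\zeta_X=0$ at $x$. The latter implies $\mu\zeta\mu^{-1}=\zeta$, so $\zeta=0$. Counting dimensions, we get $K_1(V)=\ker K_2$. Therefore $\ker K_1$ is a complement of $V$ in $T_xX$.

These complements form a $G$-invariant holomorphic connection on $X\to S$. A horizontal vector field $w$ satisfies $\eta(w)=0$, so it preserves $\mu$ and $\iota_w\delta\Omega=0$. Thus the Lie derivative $\mathcal L_w\Omega=\delta\iota_w\Omega$ vanishes on the fibers, and parallel transport preserves the structure. Transport along the path $(tp,y)$ from $t=1$ to $t=0$ is defined near $X_0$. Its composition with $\St_0$ is an unfolded Stokes map.
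\end{proof}

\subsection{Compatibility with all partial confluences}

Let $\sigma_1$ be the partition with one block, so that $I_{\sigma_1}$ is the ideal of $0\in\sP$. Over $Z^N_{\sigma_1}$, the difference $\omega_{(0,y)}-\omega_{(p,y)}$ is a nilpotent Laurent polynomial without residue. So Lemma \ref{lem:tau} gives a canonical map
\[
 \widehat\St=\St_0\circ\tau_{(0,y),(p,y)}\colon X_{Z^N_{\sigma_1}}\longrightarrow F
\]
preserving the structure. For an unfolded Stokes map, consider the condition
\begin{equation}\tag{$\sigma,N$}
 \xi_\phi(\St)=0\ \text{ on }X_{Z^N_\sigma}\quad\text{for all }\phi\in\ft'\otimes W(\C[\sP]/I_\sigma^N).
\end{equation}
Since $\Delta_\sigma$ is not a zero divisor, it suffices to check this on the basis of Lemma \ref{lem:basis} over $(\C[\sP]/I_\sigma^N)[1/\Delta_\sigma]$, tensored with $\ft'$. In particular $(\sigma,N+1)$ implies $(\sigma,N)$.

\begin{proposition}\label{prop:strata}
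For every $N$, there is an unfolded Stokes map which agrees with $\widehat\St$ modulo $I_{\sigma_1}^N$ and satisfies $(\sigma,N)$ for all partitions $\sigma$.
\end{proposition}

\begin{proof}
For $Z\subset\sP$, let $\mathfrak A_Z$ be the space of germs along $F\times S_0\times\{0\}$ of vector fields on $F\times S_0\times Z$ which are tangent to $F$ and preserve its structure. The conditions defining $\mathfrak A_Z$ are linear and do not involve $y$ or $p$. So they are stable under differentiation in $y$ and under taking Taylor coefficients in $p$. Choose linear coordinates $(p',p'')$ on $\sP$ with $I_\sigma=(p'')$. Then an element of $\mathfrak A_{Z^N_\sigma}$ is a polynomial of degree less than $N$ in $p''$, and the same polynomial lifts it to $\mathfrak A_{\sP}$. An element of $\mathfrak A_{\sP}$ which vanishes at $p=0$, possibly depending on time, has a flow up to time one as a germ. Composition with this flow takes an unfolded Stokes map to another one.

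Enumerate the partitions as $\sigma_1,\sigma_2,\dots$ with non-decreasing numbers of blocks. We prove by induction on $l$ that, \emph{for every} $N$, some unfolded Stokes map agrees with $\widehat\St$ modulo $I_{\sigma_1}^N$ and satisfies $(\sigma_1,N),\dots,(\sigma_l,N)$.

\smallskip\noindent
{\bf Step 1. The case $l=1$.}
Start from Proposition \ref{prop:exist}. If $\St$ and $\widehat\St$ agree modulo $I_{\sigma_1}^j$, where $j\geq1$, then their difference modulo $I_{\sigma_1}^{j+1}$ is an element of $\mathfrak A_{\sP}$ homogeneous of degree $j$ in $p$. Composing $\St$ with its flow, we improve the agreement by one order. So we can arrange $\St\equiv\widehat\St$ modulo $I_{\sigma_1}^N$. For $y'=y+hw_\phi$ with $h^2=0$, Lemma \ref{lem:tau} gives
\[
 \tau_{(0,y'),(p,y')}\,\tau_{(p,y'),(p,y)}=\tau_{(0,y'),(0,y)}\,\tau_{(0,y),(p,y)}.
\]
The map $\tau_{(0,y'),(0,y)}$ preserves $\St_0$ by Theorem \ref{thm:stokes}. Hence $\xi_\phi(\widehat\St)=0$, which is $(\sigma_1,N)$.

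\smallskip\noindent
{\bf Step 2. Divisibility of the error.}
Let $l\geq2$, and put $\sigma=\sigma_l$, $\Delta=\Delta_\sigma$ and $Z=Z^N_\sigma$. Then $d_\sigma\leq m-2$, and we may assume $d_\sigma>0$. Tensor the basis of Lemma \ref{lem:basis} with a basis of $\ft'$, and call the resulting elements $\phi_a$. Put $w_a=w_{\phi_a}$. The corresponding linear coordinates $y^a$ of $(y_1,\dots,y_{d_\sigma})\in(\ft')^{d_\sigma}$ satisfy $w_a(y^b)=\delta_{ab}$. Choose $c$ such that all $\Delta^c\phi_a$ are defined over $Z$. By Lemma \ref{lem:basis},
\begin{equation}\label{eq:w}
 w_a=w_a^0+\Delta^{-c}w_a^1,
\end{equation}
where $w_a^0,w_a^1$ are polynomial in $p$, $w_a^1\equiv0$ modulo $I_\sigma$, and $w_a^0$ does not move $y_{m-1}$ at $p=0$.

Put $e=N+cN$, and take $N'$ from Lemma \ref{lem:divide} for the exponent $e+c$. Let $\St$ be given by the induction hypothesis for $l-1$ and $N'$. In the resulting trivialization of $X$, write
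\[
 \xi_{\phi_a}=w_a+\beta_a,\qquad \Delta^c\beta_a\in\mathfrak A_Z.
\]
Let $\sigma'$ be obtained by merging two blocks of $\sigma$, so that $(\sigma',N')$ holds. Restrict $\Delta^c\phi_a$ to $Z\cap Z^{N'}_{\sigma'}$ and invert $\Delta_{\sigma'}$. By Lemma \ref{lem:basis} for $\sigma'$, it becomes a linear combination of elements coming from $Z^{N'}_{\sigma'}$. So the restriction of $\Delta^c\beta_a$ is annihilated by a power of $\Delta_{\sigma'}$. Lemma \ref{lem:divide} now gives $\beta_a\in\Delta^e\mathfrak A_Z$.

\smallskip\noindent
{\bf Step 3. The correction.}
For $0\leq t\leq1$, put
\[
 y(t)=y-(1-t)\sum_ay^aw_a,\qquad \zeta_t=\sum_ay^a\,\beta_a(\,\cdot\,,y(t),p).
\]
The second expression is understood by inserting \eqref{eq:w} and expanding in the nilpotent term $\Delta^{-c}w_a^1$. The remaining part of $y(t)$ is a segment in the factor $(\ft')^{m-2}$ of $S_0$ when $p=0$, so it stays in the domain of $\beta_a$ for small $p$. The expansion stops at order $N-1$. Hence $\zeta_t$ is a well-defined germ, and
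\[
 \zeta_t\in\Delta^{e-c(N-1)}\mathfrak A_Z\subset\Delta^N\mathfrak A_Z.
\]
Lift $\Delta^{-N}\zeta_t$ to $\mathfrak A_\sP$ as above, and multiply the lift by $\Delta^N$. Let $\Theta_t$ be the flow of the resulting time dependent field. It is a family of germs of automorphisms of $F$, depending on $(y,p)$ and congruent to the identity modulo $\Delta^N$.

Over $Z\setminus\{\Delta=0\}$, the map $\Theta_1$ is the transport along the segment $y(t)$ by the commuting fields $w_a+\beta_a$, starting on the transversal $\{y^a=0\text{ for all }a\}$. It therefore carries $w_a$ to $w_a+\beta_a$. Explicitly, the commutation relations show that
\[
 w_a(\Theta_t)-t\,\beta_a(\Theta_t,y(t),p)
\]
solves the linearization of the equation $d\Theta_t/dt=\zeta_t(\Theta_t)$. It vanishes at $t=0$, and hence at $t=1$. This calculation is valid with nilpotent parameters. Thus $\Theta_1^{-1}\circ\St$ satisfies $(\sigma,N)$.

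Finally, for $j<l$ the partition $\sigma_j$ does not refine $\sigma$, so $\Delta\in I_{\sigma_j}$. The correction is therefore trivial on $Z^N_{\sigma_j}$, and all the earlier conditions are retained.
\end{proof}

\section{Construction of an integrable unfolded generalized isomonodromic deformation}\label{sec:global}

\subsection{Normalized coordinates around the poles}

We return to the setting of Theorem \ref{thm:main}, and shrink $\cT$ around $\cT_0$ when needed. The following is a variant for principal parts of Kostov's normal form \cite{Ko}. We omit the index $i$, and $\Res$ denotes the sum of the residues along $\cD$.

\begin{lemma}\label{lem:coordinate}
Assume $m\geq2$. Near $\cT_0$ there is a section $\bar z$ of $\cO_{\cD}$, which lifts locally to a coordinate on the curves, such that its values $p_j$ on the $m$ sections satisfy $\sum_j p_j=0$ and
\[
 \Res\bar z^{\,j}(\omega_1-\omega_2)=\delta_{j,m-1}\qquad(1\leq j\leq m-1).
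\]
\end{lemma}

\begin{proof}
These are $m$ equations on the total space of the rank $m$ bundle $\cO_\cD$. At a point of $\cT_0$, take a coordinate $w$ centered at the pole. Write $\bar z=c_0+c_1w+\dots+c_{m-1}w^{m-1}$ and $\omega_1-\omega_2=(bw^{-m}+\cdots)dw$, with $b\neq0$. The first equation is $mc_0=0$. Given this, the equation for $j=m-1$ is $bc_1^{m-1}=1$. For $j<m-1$, the equation involves only $c_1,\dots,c_{m-j}$, and it is linear in $c_{m-j}$ with coefficient $jbc_1^{j-1}$. So there are $m-1$ solutions, all simple. They form an unramified covering of $\cT_0$, which is trivial. One sheet extends to a neighborhood by the implicit function theorem.
\end{proof}

For $m_i\geq2$, we apply Sections \ref{sec:disk} and \ref{sec:local} with $m=m_i$ and $\lambda=\operatorname{diag}(\lambda^{(i)}_k)$. This gives $S^{(i)}$, $X^{(i)}$ and $F^{(i)}$, and we fix a map $\St$ as in Proposition \ref{prop:strata}. The $p_j$ and the moments $y_j=\operatorname{diag}(\Res\bar z^{\,j}\omega_k)$ define a holomorphic map $s_i\colon\cT\to S^{(i)}$ near $\cT_0$. The lift to the universal covering exists because $\cT_0$ is simply connected. In any coordinate lifting $\bar z$, the exponents at $t$ are the principal part of $\omega_{s_i(t)}$.

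For $m_i=1$, we put $\bar z=0$, let $S^{(i)}$ be a point, and take $\omega=\lambda\,dz/z$. Subsections \ref{ss:construct} and \ref{ss:form} apply without change. We set $F^{(i)}=X^{(i)}$ and $\St=\mathrm{id}$.

\subsection{Gluing and the proof of Theorem \ref{thm:main}}

Let $x\in M_0$ and $t_0=\pi(x)$. Near $x$ there is a universal family, which by GAGA is also universal for analytic deformations. We make the following choices:
\begin{itemize}
\item[(a)] coordinates $z_i$ lifting $\bar z_i$, and small disks $\mathbb D_i=\{|z_i|<\varrho\}$;
\item[(b)] a $C^\infty$ trivialization of $\mathcal C$ near $t_0$ preserving $z_i$ near $\overline{\mathbb D}_i$, which identifies each $\mathcal C_t\setminus\bigcup\mathbb D_i$ with a fixed surface $\Sigma$;
\item[(c)] bases $f_i$ of the universal bundle at $z_i=\varrho$, holomorphic in the parameters.
\end{itemize}
A point $x'$ near $x$ then determines a representation $\rho(x')$ of the fundamental groupoid of $\Sigma$ with base points $z_i=\varrho$. It also determines points $x'_i\in X^{(i)}$ over $s_i(\pi(x'))$: we extend the connection from $\mathbb D_i$ to $\C$ and transport $f_i$ along $[\varrho,1]$. Conversely, such data glue to a connection whenever the boundary monodromies of $\rho$ are the $\mu(x_i')$. The gluing works in holomorphic families.

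Let $x''_i$ be the point over $s_i(t_0)$ with $\St(x_i'')=\St(x_i')$. Since $\mu(x_i'')=\mu(x_i')$, we can glue $\rho(x')$ and the $x_i''$ on the curve $\mathcal C_{t_0}$. The result is a deformation of $x$ with fixed exponents. Thus we obtain a holomorphic germ
\[
 \Phi_x\colon(M,x)\longrightarrow(M_{t_0},x)
\]
which is the identity on $M_{t_0}$. In particular $(\Phi_x,\pi)$ is locally biholomorphic.

\begin{lemma}\label{lem:independent}
The germ $\Phi_x$ is independent of the choices {\rm(a)}, {\rm(b)} and {\rm(c)}. For $\tilde x\in M_0$ near $x$, the maps $\Phi_x$ and $\Phi_{\tilde x}$ have the same fibers near $\tilde x$.
\end{lemma}

\begin{proof}
The independence of the bases, and of a rescaling of the universal family, follows from the equivariance of $\St$. The independence of $\varrho$ and of (b) is the homotopy invariance of parallel transport.

Two lifts $z,z'$ of $\bar z_i$ are joined near $\cD^{(i)}$ by a path of lifts. We take $(1-t)z+tz'$ if $m_i\geq2$, and $z(z'/z)^t$ if $m_i=1$. The corresponding isotopy is generated by holomorphic vector fields $\theta$ vanishing on the divisor $\cD^{(i)}$. The operators $\nabla_\theta$ are holomorphic, so parallel transport along the isotopy is an isomorphism also across the poles (compare \cite{Heu}). If the bases are transported along the isotopy, then $\rho$ and the points of $X^{(i)}$ do not change. This holds on $\mathcal C_{t_0}$ as well as on the nearby curves, and so $\Phi_x$ does not change.

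We may therefore construct $\Phi_{\tilde x}$ with the choices made for $x$. By the definitions and the independence of the bases, $\Phi_x=\Phi_x|_{M_{\pi(\tilde x)}}\circ\Phi_{\tilde x}$ near $\tilde x$. The first factor is locally biholomorphic.
\end{proof}

\begin{lemma}\label{lem:symplectic}
The restriction of $\Phi_x$ to each fiber $M_t$ is symplectic.
\end{lemma}

\begin{proof}
Locally on $M_t$, identify the underlying $C^\infty$ bundles in such a way that chosen adapted frames on the disks are constant. A tangent vector $v$ then gives a smooth endomorphism valued one-form $\alpha_v$, the variation of $\nabla+\bar\partial$. It is $\nabla$-closed off the poles, and equals $\delta_vR\,dz_i$ on $\mathbb D_i$. In adapted frames the polar part does not vary. So the terms supported on the divisor drop out of the \v{C}ech formula for the symplectic form in \cite[\S2.5]{In}, and the usual cup product remains. Up to a universal constant, the form is therefore
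\[
 \int_{\mathcal C_t}\Tr(\alpha_v\wedge\alpha_w)=\int_\Sigma\Tr(\alpha_v\wedge\alpha_w).
\]

On $\Sigma$, the family and its image under $\Phi_x$ differ by a gauge transformation $g$ respecting the bases $f_i$. Put $\kappa_v=g^{-1}\delta_vg$. The form $\alpha_v$ is replaced by a conjugate of $\alpha_v-\nabla\kappa_v$. By Stokes' formula, the integral changes by
\[
 \int_{\partial\Sigma}\Tr(\kappa_v\nabla\kappa_w-\kappa_v\alpha_w+\kappa_w\alpha_v).
\]
Near the $i$-th boundary circle, $g$ is holomorphic and extends outward to the two framed connections $x_i'$ and $x_i''$. So we may move that circle to $|z_i|=1$. By Lemma \ref{lem:form} (3), its contribution is, up to sign, half the difference of the pullbacks of $\varpi$ under $x_i'$ and $x_i''$. This is zero because $\St$ preserves $\varpi$.
\end{proof}

\begin{lemma}\label{lem:iso}
The map $\Phi_x$ is constant on every isomonodromic family sufficiently close to $x$.
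\end{lemma}

\begin{proof}
Denote $d/dh$ by a dot. By Lemma \ref{lem:independent}, we may use bases $f_i$ which are horizontal for the integrable connection. Then $\rho$ is constant, and we must show that $\St(x_i')$ is constant. Write the integrable connection on $\mathbb D_i$ as $d+a+B\,dh$. It extends to $\C$, and we have
\[
 \dot a=\nabla B,\qquad\dot f=-B(1)f.
\]
At a pole $q$ of order $e$, the matrix $B$ has a pole of order at most $e$, and of order at most $e-1$ if $\dot q=0$. If $m_i=1$, then $B$ is holomorphic and $x'_i$ is constant.

Assume $m_i\geq2$, and use a frame of a fixed large level. Then $[R^{\mathrm o},B]$ is holomorphic. The diagonal part of $\dot a=\nabla B$ thus shows that $\dot\omega=d\phi$, where $\phi$ is the sum of the polar parts of $B^{\mathrm d}$.

We claim that $\dot p=0$. By \eqref{eq:normal}, $\dot\omega_1-\dot\omega_2=O(z^{-m-1})dz$ at infinity. Since $P\phi$ is a polynomial, this forces $\phi_{11}-\phi_{22}=c/P$ with $c$ independent of $z$. Comparing the terms of highest order at each pole, we find
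\[
 \dot p_j=-\frac{c}{(\nu_{11}-\nu_{22})(p_j)}.
\]
The denominators are close to $1$, and $\sum_j\dot p_j=0$. Hence $c=0$ and $\dot p=0$. In particular $\phi$ belongs to $\ft'\otimes W(\C)$ at the point $p$.

Put $\kappa=B-\phi$. Then $\kappa^{\mathrm d}$ is holomorphic, and so is $\nabla\kappa=(\dot R-[R,\phi])dz$. At a simple pole $B$ is holomorphic, and so is $\kappa$. At a pole of order $e\geq2$, suppose that $\kappa^{\mathrm o}$ has a pole of order $j\geq1$. Then $[\omega,\kappa^{\mathrm o}]$ has a pole of order $j+e$, which no other term of $\nabla\kappa$ can cancel. So $\kappa$ is holomorphic everywhere.

By \eqref{eq:xi}, the velocity of $x_i'$ differs from $\xi_\phi$ by the infinitesimal gauge transformation $\kappa$. It is therefore equal to $\xi_\phi$ on $X^{(i)}$. Let $\sigma$ be the partition recording which $p_j$ coincide. By Lemma \ref{lem:basis} and the condition $(\sigma,1)$, we get $\xi_\phi(\St)=0$. Only finitely many identities of germs have been used, so the argument is valid on one neighborhood of $x$.
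\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $x\in M_0$, the subbundle $\ker d\Phi_x$ is an integrable complement of $\ker d\pi$, so it defines a germ of a splitting at $x$. By Lemma \ref{lem:independent}, these germs form a section over $M_0$ of the sheaf of splittings on $M$. A section of a sheaf over a closed subset of a paracompact space extends to a neighborhood. This gives $\Psi$.

Near each $x\in M_0$, its leaves are the fibers of $\Phi_x$. So (1) holds there by Lemma \ref{lem:symplectic}, (2) holds by the construction of $\Phi_x$, and (3) holds by Lemma \ref{lem:iso}. These properties are local, and we take for $U$ the union of the neighborhoods on which they hold. The integral curves of $\Psi_0$ are isomonodromic families, which gives the last assertion.
\end{proof}

\begin{remark}\label{rem:jet}
For any given $N$, Proposition \ref{prop:strata} allows us to take $\St\equiv\widehat\St$ modulo $I_{\sigma_1}^{N+1}$. Then $\Psi$, modulo the $N$-th power of the ideal of $M_0$, is determined by the normalized coordinates and the explicit formula of Lemma \ref{lem:tau}. It is independent of the choices made in Section \ref{sec:local}.
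\end{remark}

\section{Obstructions and the unfolding theory of Hurtubise, Lambert and Rousseau}\label{sec:limit}

We work in the setting of Theorem \ref{thm:limit}, with the given coordinate $z$ on the first disk. Put $P=z^{m_1}-\epsilon^{m_1}$. For $\epsilon\neq0$, let $p_j$ be its roots and $\theta_{j,k}$ the residue of $\omega^{(1)}_k$ at $p_j$. Then
\begin{equation}\label{eq:transversal}
 v(\theta_{1,k}-\theta_{1,l})=\frac{b_k-b_l}{m_1p_1^{m_1-1}}\neq0\qquad(k\neq l).
\end{equation}

We first note that any connections on the disks with the prescribed exponents are the restrictions of a point of $M$ with irreducible exterior monodromy. Their boundary monodromies have product in $SL_r(\C)$, because $\sum\lambda_k^{(i)}\in\mathbb Z$. Assign an irreducible pair of matrices to the first handle. The relation of the fundamental group can then be solved on the second handle, since every element of $SL_r(\C)$ is a commutator \cite{Sh}. The glued connection is irreducible, and hence stable. Moreover, the commutator map $G^2\to SL_r(\C)$ is a submersion at an irreducible pair. So the glued point can be made to vary holomorphically under small changes of the connections on the disks.

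\begin{proof}[Proof of Theorem \ref{thm:limit}]
(1) On the first disk, take the diagonal connection with matrix $a=\sum_j\operatorname{diag}(\theta_{j,k})\,dz/(z-p_j)$, but interchange the first two entries of the residue at $p_1$. It has the prescribed exponents, so it comes from a point of $M$. Suppose that a first order deformation of this point over $v$ preserves the exterior monodromy. Then $\dot a=\nabla\kappa$ on the boundary circle for a single valued $\kappa$, and so $\oint\dot a_{11}=0$. On the other hand, the residue of $\dot a_{11}$ at $p_j$ is the variation of a simple eigenvalue of the residue of $a$. The sum of these variations is
\[
 v\Big(\theta_{1,2}+\sum_{j\geq2}\theta_{j,1}\Big)=v(\theta_{1,2}-\theta_{1,1}),
\]
because $\lambda_1^{(1)}$ is constant. This contradicts \eqref{eq:transversal}.

(2) Choose $x$ with irreducible exterior monodromy and with the diagonal connection $d+\operatorname{diag}(\omega^{(1)}_k)$ on the first disk. Suppose that the assertion fails for the pole $p_1$. By irreducibility, on a small polydisk $V$ around $x$ we can choose a holomorphic basis at an exterior base point in which the exterior monodromy matrices are constant along $\tilde v$. It is enough to choose it on a transversal and transport it.

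Let $V^*$ be the universal covering of $V\setminus\{\epsilon=0\}$. The monodromy $T_1$ around $p_1$ is a holomorphic matrix on $V^*$. Its eigenline $\ell_k$ for the eigenvalue $e^{-2\pi\sqrt{-1}\theta_{1,k}}$ is a holomorphic map to $\mathbb P^{r-1}$ outside the hypersurface
\[
 H=\{\theta_{1,k}-\theta_{1,l}\in\mathbb Z\ \text{for some }l\neq k\}.
\]
By assumption, $\tilde v(\ell_k)=0$ on a non-empty open set for some $k$, and hence on all of $V^*\setminus H$. By \eqref{eq:transversal}, $\tilde v$ is transversal to every branch of $H$. Transport by its flow therefore extends $\ell_k$ to a continuous eigenline of $T_1$ on $V^*$.

Fix $l\neq k$. The function $\theta_{1,k}-\theta_{1,l}$ has a pole along $\epsilon=0$. So there is a point $x'\in V^*$, with the diagonal connection $d+\operatorname{diag}(\omega^{(1)}_k)$ on the first disk, at which this function equals a positive integer $N$. Let $e_1,\dots,e_r$ be the diagonalizing frame. Approaching $x'$ through diagonal connections outside $H$, we find $\ell_k(x')=\C e_k$.

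Now approach $x'$ by adding $t(z-p_1)^{N-1}dz$ to the $(l,k)$ entry of the connection matrix and letting $t\to0$. For $t\neq0$, variation of constants produces a logarithm at $p_1$. Thus $T_1$ is the direct sum of a diagonal matrix and a non-trivial Jordan block on $\langle e_k,e_l\rangle$ with eigenvector $e_l$. Every eigenvector of $T_1$ then has zero $e_k$-component. By continuity the same holds for $\ell_k(x')$, which is a contradiction.
\end{proof}

\begin{remark}
The fundamental solutions of \cite{HLR,HR} are adapted to the flags of growth rates along trajectories which end at the poles. For $\epsilon\neq0$, the line of the most rapidly decreasing solutions at $p_1$ is an eigenline of the local monodromy. Consider a deformation which fixes the exterior monodromy, the unfolded Stokes matrices and the matrices connecting these solutions to an exterior basis. It preserves the pair in Theorem \ref{thm:limit} (2). Hence such a deformation, given over a sector in $\epsilon$, does not extend holomorphically to a neighborhood of $M_0$. The theorem makes no claim about the weaker requirement that the unfolded Stokes matrices alone be constant.
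\end{remark}

\end{document}
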